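\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Multicritical points of the $O(N)$ scalar theory for large $N$\\
as long-range Ising and Yang--Lee models}\\[1cm]
{\large\bf Abstract}
\begin{quote}
We determine the large-$N$ limit of the multicritical fixed points of the $O(N)$-symmetric scalar theory without truncating the action. For every $n\geq 3$, and to all orders in the $\eps$-expansion, the fixed point of the $(\phi^2)^n$ interaction tends to that of a one-component theory in the same dimension $d$, with an exchange interaction decaying as $r^{-4}$. The tetracritical point becomes the long-range Ising model, and the complex tricritical points become the long-range Yang--Lee model. Two relevant exponents are exactly $2$ and $d-2$. We also obtain the anomalous dimension at order $1/N$ and, for every odd $n$, the value of $N$ at which the fixed point turns complex. With an infrared cutoff, the reduction to one component is proved nonperturbatively and uniformly in the volume.
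\end{quote}
\end{center}

\noindent{\bf Keywords}: multicritical phenomena, renormalization group, large $N$, long-range interactions

\section{Introduction}

The $O(N)$-symmetric scalar theory is solvable for $N\to\infty$ \cite{moshe}, but the standard solution misses most of its fixed points. At finite $N$, the interaction $(\phi^2)^n$ with $n\geq3$ generates a multicritical point below the dimension $d_n=2n/(n-1)$. The standard solution contains such points only at $d=d_n$. Following the numerical discovery of additional fixed points \cite{yd17}, Katsis and Tetradis \cite{kt} solved the large-$N$ renormalization-group (RG) equation for the potential in $2<d<4$. At generic $d$, their only solutions besides the Gaussian and Wilson--Fisher (WF) ones were singular or complex. They left open the meaning of these solutions, and whether the radial mode can be neglected.

Later work showed that it cannot. Within the local potential approximation (LPA), some fixed points develop cusps for $N\to\infty$ \cite{yd18,fleming}. The tricritical point collides with another fixed point at $N_c\simeq36/[\pi^2(3-d)]$ \cite{pisarski}. Defenu and Codello \cite{dc} examined $n=3,4,5$ at next-to-leading order, and conjectured that a collision occurs precisely when $n$ is odd. The work closest to ours is that of Yabunaka and Delamotte \cite{yd23}. They found in the LPA that the tetracritical potential ($n=4$) approaches the WF one, except in a layer of relative width $N^{-1/2}$ around the minimum. They derived an equation for this layer and computed the exponents numerically at $d=2.6$. They also conjectured a similar behaviour for all even $n$, and concluded that both the $\eps$-expansion and the $1/N$-expansion fail.

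In this work we identify the limiting theory for every $n$, without the LPA. We use the scaling variable of ref.~\cite{yd23}, and the familiar fact that $\phi^2$ is a generalized free field for $N\to\infty$, which underlies the theory of multi-trace flows \cite{multitrace}. The limit is an interacting one-component theory with kinetic term $|p|^{4-d}$, of the long-range type studied in ref.~\cite{fmn}. We first prove the reduction nonperturbatively in the presence of cutoffs. We then establish it for the fixed points to all orders in $\eps$. For even $n$ the limit $N\to\infty$ exists at every order, with corrections in powers of $1/N$. For odd $n$ it exists for the complex fixed points that emerge from the collision. This proves the conjecture of ref.~\cite{dc} within the $\eps$-expansion. It also shows that the LPA is not exact at $N=\infty$ for the tetracritical point.

\section{Reduction to a one-component theory}\label{sec:red}

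Let $\phi^a_x$, $a=1,\dots,N$, be a field on a finite set $\Omega$ of sites, with free propagator $\delta^{ab}C_{xy}$. We normalize it so that $C_{xx}\leq1$ and set $\chi=\max_x\sum_y|C_{xy}|$. For a lattice propagator with an infrared mass cutoff $k$ we have $\chi\propto k^{-2}$. We define
\be
s_x=\theta\,(\rho_x-\kappa_x),\qquad \rho_x=\tfrac12\phi_x^2,\qquad \kappa_x=\tfrac12NC_{xx},\qquad \theta=\sqrt{2/N}.
\label{sdef}\ee
The standard large-$N$ limit takes a bare potential $N\,U(\rho/N)$. We take instead $W_x(s_x)$, with $W_x$ real and independent of $N$. The site dependence allows for sources. In this section we assume $|W_x'|\leq M$ and $|W_x''|\leq M^2$, with $M$ arbitrary.

Let $Z_N$ be the free average of $\exp(-\sum_xW_x(s_x))$. Let $Z_\infty$ be the same average with $s$ replaced by a single Gaussian field $\zeta$ of covariance $(C_{xy})^2$. We shall show that
\be
\frac{|\ln Z_N-\ln Z_\infty|}{|\Omega|}\leq 4M^2\chi\,\delta
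\qquad\text{whenever}\qquad \delta\equiv\theta\,(1+M\chi)\leq\tfrac14 .
\label{bound}\ee

The proof uses Gaussian interpolation. For $0\leq\tau\leq1$ define
\be
H_\tau(s)=\Big\la e^{-\sum_xW_x(s_x+\sqrt{1-\tau^2}\,\zeta_x)}\Big\ra_\zeta,\qquad
Z(\tau)=\Big\la H_\tau\big(\theta(\rho-\tau\kappa)\big)\Big\ra_{\tau C},
\ee
where $\phi$ has covariance $\tau C$ in the second average. Then $Z(0)=Z_\infty$ and $Z(1)=Z_N$. With $\partial_x=\partial/\partial s_x$, we have
\be
\partial_\tau H=-\tau\sum_{x,y}(C_{xy})^2\partial_x\partial_yH,\qquad
|\partial_xH|\leq MH,\qquad|\partial_x\partial_yH|\leq2M^2H .
\ee
All averages below converge, because $\theta M\chi<1$. Differentiating the measure of $\phi$ with respect to $\tau$ inserts
\be
\frac12\sum_{x,y,a}C_{xy}\frac{\partial^2H}{\partial\phi^a_x\partial\phi^a_y}
=\theta\sum_x\kappa_x\partial_xH+\sum_{x,y}C_{xy}\,p_{xy}\,\partial_x\partial_yH,
\qquad p_{xy}=\frac{\phi_x\cdot\phi_y}{N}.
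\ee
The first term cancels against the derivative of $-\tau\kappa$. Setting $q_{xy}=p_{xy}-\tau C_{xy}$, we are left with
\be
\frac{d\ln Z}{d\tau}=\sum_{x,y}C_{xy}\Big\la q_{xy}\frac{\partial_x\partial_yH}{H}\Big\ra_\tau ,
\label{interp}\ee
where $\la\cdot\ra_\tau$ is the normalized average weighted by $H_\tau$. In this average, Gaussian integration by parts on the factor $\phi_x$ of one $q_{xy}$ gives
\be
\la q_{xy}^2\ra_\tau=\frac{\tau}{N}\la C_{xx}\,p_{yy}+C_{xy}\,p_{xy}\ra_\tau
+\tau\theta\sum_zC_{xz}\Big\la\frac{\partial_zH}{H}\,p_{zy}\,q_{xy}\Big\ra_\tau .
\ee
Let $Q^2=\max_{x,y}\la q_{xy}^2\ra_\tau$, so that $\la p_{xy}^2\ra_\tau^{1/2}\leq1+Q$. The Schwarz inequality yields
\be
Q^2\leq\theta^2(1+Q)+\theta M\chi\,(1+Q)\,Q\leq\delta^2+\delta Q+\tfrac14Q^2 .
\ee
Hence $Q\leq2\delta$, and integration of eq.~(\ref{interp}) proves eq.~(\ref{bound}).

The error is ${\cal O}(N^{-1/2}k^{-4})$ for any volume and any fixed interaction strength. The cutoff may therefore be lowered as a small power of $1/N$. For $k\to0$ the propagator of $s$ decays as $|x|^{-2(d-2)}$. This corresponds to a kinetic term $|p|^{4-d}$, or to an exchange interaction decaying as $|x|^{-4}$. The interaction is ferromagnetic: if the off-diagonal entries of $C^{-1}$ are nonpositive, so are those of the inverse of the matrix with entries $(C_{xy})^2$ \cite{chen}.

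\section{Evolution equation beyond the LPA}\label{sec:flow}

In order to reach the fixed points we must remove the cutoff before taking $N\to\infty$. We do this to all orders of perturbation theory, using minimal subtraction near $d_n$. Our notation is
\be
\eps=d-n(d-2)=(n-1)(d_n-d),\qquad \mu=\frac d2,\qquad S_d=\frac{2\pi^{\mu}}{\Gamma(\mu)}.
\ee
The propagator is normalized to $G(x)=|x|^{2-d}$. Massless tadpoles vanish, so that $s=\theta\rho$. The potential is $V(\phi)=W(s)$, with $W$ a polynomial of degree $n$ whose leading term is $\lambda s^n/(S_d\,n!)$. From now on $k$ is the renormalization scale, $t=\ln k$, and renormalized quantities are measured in units of $k$. The evolution equation has the form
\be
\partial_tW=-d\,W+(d-2+\eta)\,sW'+B[W;\theta].
\label{flow}\ee

{\em At every order in $W$, both $B$ and $\eta$ are polynomials in $\theta$, and $\eta={\cal O}(\theta^2)$. For $\theta=0$, eq.~(\ref{flow}) is the evolution equation of the one-component theory with propagator $D(x)=G(x)^2$ and potential $W$.}

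To prove this, we write a connected graph with $v$ vertices, and $\ell_{ij}$ lines between vertices $i$ and $j$, as
\be
\frac{(-1)^{v-1}}{v!}\int\prod_id^dx_i\;
\prod_{i<j}\frac{\big[G(x_i-x_j)\,\partial_i\cdot\partial_j\big]^{\ell_{ij}}}{\ell_{ij}!}\;\prod_iV(\phi(x_i)),
\label{graph}\ee
where $\partial_i=\partial/\partial\phi$ acts on the $i$th factor. We use the standard construction of the counterterms \cite{collins,odo}. After subtraction of its subdivergences, the distribution $\prod G^{\ell_{ij}}$ has a pole part supported at $x_1=\dots=x_v$. The counterterm is obtained by substituting minus this pole part in eq.~(\ref{graph}). The pole part depends only on the powers of $|x_i-x_j|$, and not on $N$ or $V$.

For a graph with $\ell$ lines in total, the pole part contains $2[\ell-n(v-1)]/(n-1)$ derivatives. This number is even by rotational invariance, and a field-dependent term requires $\ell\leq nv-1$. There are thus two cases. Graphs with $\ell=n(v-1)$ renormalize the potential. Graphs with $\ell=nv-1$ are quadratic in $\phi$ and renormalize the kinetic term.

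We now sum over the indices. Since $\partial_as=\theta\phi_a$ and $\partial_a\partial_bs=\theta\delta_{ab}$, a multiple derivative of $W(s)$ is a sum over the partitions of its indices into singles and pairs. A single gives $\theta\phi_a$, a pair gives $\theta\delta_{ab}$, and each of them adds one derivative to $W$. The lines of the graph are thereby joined into closed loops and open chains. Their weights are
\be
\text{loop of $j$ lines: }\ N\theta^j=2\theta^{j-2},\qquad
\text{chain of $j$ lines: }\ \theta^{j+1}\phi(x)\cdot\phi(x'),
\label{count}\ee
where $x$ and $x'$ are the ends of the chain. No line returns to its own vertex, so a loop has $j\geq2$. In a counterterm for the potential all points coincide, and a chain gives $2s\,\theta^j$ with $j\geq1$. No negative power of $\theta$ can therefore occur.

For $\theta=0$ only loops of two lines remain. This requires $\ell_{ij}=2r_{ij}$ for all $i,j$. The $2r$ lines between two vertices can be paired in $(2r-1)!!$ ways, each of weight $2^r$. Because $(2r-1)!!\,2^r/(2r)!=1/r!$, we obtain
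\be
\frac{[G\,\partial_i\cdot\partial_j]^{2r}}{(2r)!}\ \longrightarrow\ \frac{[D\,\partial_{s_i}\partial_{s_j}]^r}{r!}.
\label{double}\ee
Eq.~(\ref{graph}) thus becomes the corresponding graph of the one-component theory, with the correct symmetry factor. The distributions to be renormalized are identical, and so are the counterterms.

In a two-derivative counterterm, either both fields sit at one vertex or they are the ends of a chain. The first case gives a total derivative, and the second is ${\cal O}(\theta^2)$ by eq.~(\ref{count}). As $B$ and $\eta$ are read off from the simple poles, the statement is proved. The same counting, with additional vertices linear in $s$, shows that the correlation functions of $s$ tend to those of the one-component theory.

We note two consequences. First, the interaction depends on $\theta$ only through $\lambda\theta^n$ and $N$. The functions $\beta_\lambda/\lambda$ and $\eta$, and all exponents, are therefore invariant under
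\be
\theta\to-\theta,\qquad\lambda\to(-1)^n\lambda .
\label{parity}\ee

Second, only one-particle-irreducible (1PI) graphs of the one-component theory need counterterms. Thus $B[W;0]$ depends only on $W'',W''',\dots$, and not explicitly on $s$. Let $y_j$ be the exponent of the perturbation $s^j$ of a nontrivial fixed point $W_*\propto s^n$, defined by $\partial_t\delta W=-y_j\delta W$. The perturbation $\delta W=s$ does not enter $B$. Differentiating the fixed-point equation with respect to $s$ shows that $\delta W=W_*'$ is also an eigenperturbation. We find
\be
y_1=2,\qquad y_{n-1}=d-2\qquad(N=\infty)
\label{exact}\ee
to all orders in $\eps$. These correspond to the two protected operators of long-range models \cite{fmn,paulos}.

\section{Anomalous dimensions at order $1/N$}\label{sec:eta}

The one-component theory also determines the leading anomalous dimensions of $\phi$ and of its traceless products. With $f(z)=\Gamma(\mu-z)/\Gamma(z)$, we shall use the standard identities
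\be
\int\frac{d^dy}{|y|^{2\alpha}|x-y|^{2\beta}}=\frac{\pi^\mu f(\alpha)f(\beta)f(d-\alpha-\beta)}{|x|^{2\alpha+2\beta-d}},
\label{chain}\ee
\be
\big(|x|^{-2\alpha}\big)^{-1}=\frac{|x|^{-2(d-\alpha)}}{\pi^df(\alpha)f(d-\alpha)} .
\label{inverse}\ee
Both are understood by analytic continuation, and the inverse is that of a convolution kernel.

Let $E=W_0'(s)$, with $W_0$ the bare potential of the massless one-component theory. Gaussian integration by parts gives $\la ss\ra=D+D*\la EE\ra*D$, because $\la W_0''\ra$ is scaleless and vanishes. The field $s$ has no anomalous dimension, so at a fixed point $\la ss\ra=R\,D$, with $R$ a number. It follows that
\be
\la E(x)E(0)\ra=(R-1)D^{-1}(x)=\frac{A}{|x|^4},\qquad
A=\frac{(R-1)\,\Gamma(d-2)}{\pi^d\,\Gamma(2-\mu)\Gamma(\mu-2)} .
\label{ee}\ee

Consider now the 1PI two-point function of $\phi$ at $x\neq0$. The external index runs along a chain from $0$ to $x$. By eq.~(\ref{count}), at leading order this chain is a single line and all other lines are paired. Summing over the latter gives
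\be
\Gamma^{(2)}(x)=-\theta^2G(x)\la E(x)E(0)\ra+{\cal O}(\theta^3).
\ee
On the other hand, $\Gamma^{(2)}$ is the inverse of the full propagator $[1+{\cal O}(\theta^2)]\,|x|^{2-d-\eta}$. To first order in $\eta$, eq.~(\ref{inverse}) gives
\be
\Gamma^{(2)}(x)=-\eta\,\frac{\Gamma(\mu-1)\Gamma(\mu+1)}{2\pi^d}\,|x|^{-d-2}.
\ee
Comparing the two expressions, we obtain to all orders in $\eps$
\be
\lim_{N\to\infty}N\eta=\frac{d-2}{d}\,S_d^2A=(1-R)\,\eta_1,
\label{eta}\ee
where
\be
\eta_1=-\frac{4\Gamma(d-2)}{\Gamma(2-\mu)\Gamma(\mu-2)\Gamma(\mu-1)\Gamma(\mu+1)} .
\ee
This is the known coefficient of $1/N$ in $\eta$ at the WF fixed point \cite{moshe}. In our language that point corresponds to a quadratic $W$, which makes $s$ massive, so that $R=0$. At a multicritical point, $S_d^2A=\lambda_*^2/(n-1)!$ and $(d-2)/d=1/n$ at lowest order, so that
\be
N\eta=\lambda_*^2/n!+\dots
\label{etalow}\ee

We next insert at the origin the traceless operator $(e\cdot\phi)^l$, with $e^2=0$. Each of its indices runs along a chain to an external leg, and a chain of $j$ lines has weight $\theta^j$. A nontrivial 1PI graph needs at least two chains of nonzero length. The term of order $\theta^2$ therefore has the kernel $\binom l2\theta^2G(x)G(y)\la E(x)E(y)\ra$. By eqs.~(\ref{chain}) and (\ref{eta}), its integral over $y$ and over $|x|<L$ contains $\ln L$ with coefficient
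\be
\binom l2\theta^2A\,S_d\,\pi^\mu\,\frac{\Gamma(\mu-2)}{\Gamma(\mu-1)^2}=-\binom l2\frac{d}{4-d}\,\eta .
\ee
Through order $1/N$, the dimension of the operator is thus
\be
\Delta_l=\frac l2\,(d-2+\eta)+\binom l2\frac{d}{4-d}\,\eta .
\label{tensor}\ee
All the multicritical points obey the same relation between $\Delta_l$ and $\eta$.

\section{$d<8/3$}\label{sec:tetra}

For $n=4$ we have $\eps=8-3d$. The one-component theory is the long-range Ising model with decay exponent $\sigma=4-d$, whose non-Gaussian regime $\sigma>d/2$ begins exactly at $d=8/3$. In our normalization its known two-loop functions \cite{fmn,bgh} are
\be
\beta_\lambda=-\eps\lambda+\tfrac32\lambda^2-\tfrac32K\lambda^3+\dots,\qquad
y_2=4-d-\tfrac12\lambda+\tfrac14K\lambda^2+\dots
\ee
Here $K=\psi(1)-2\psi(d/4)+\psi(d/2)$, which at $d=8/3$ equals
\be
K=3-\frac{\sqrt3\,\pi}{2}+\frac32\ln3\simeq1.927 .
\ee
The fixed point is $\lambda_*=\frac23\eps+\frac49K\eps^2+\dots$. At $N=\infty$, the tetracritical point of the $O(N)$ theory therefore has the relevant exponents
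\be
y_1=2,\qquad y_2=4-d-\frac\eps3-\frac K9\eps^2+{\cal O}(\eps^3),\qquad y_3=d-2,
\label{tetra}\ee
and the correction exponent $\omega=\eps-\frac23K\eps^2+{\cal O}(\eps^3)$. One loop of the long-range model corresponds to three loops of the $O(N)$ theory. The three-loop functions of ref.~\cite{bgh} thus determine the large-$N$ tetracritical exponents at nine loops.

For the anomalous dimension we evaluate $\la EE\ra$ through third order in the bare coupling $\lambda_0$. The two graphs are $D^3/6$ and $-D\,(D^2*D^2)/4$. Eq.~(\ref{chain}) gives
\be
S_d^2|x|^4\la E(x)E(0)\ra=\frac{\lambda_0^2}{6}|x|^{2\eps}-\frac{\lambda_0^3}{2\eps}|x|^{3\eps}\big[1+{\cal O}(\eps^2)\big]+\dots
\ee
We set $\lambda_0=k^\eps[\lambda+3\lambda^2/(2\eps)+\dots]$ and $|x|=1/k$. This leaves $S_d^2A=\lambda_*^2/6+{\cal O}(\eps^4)$, so that
\be
\eta=\frac{\eps^2}{54N}\Big[1+\Big(\frac{4K}{3}-\frac38\Big)\eps+{\cal O}(\eps^2)\Big]+{\cal O}(N^{-2}).
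\ee
As a check, the finite-$N$ equations of ref.~\cite{dc} give at lowest order
\be
\eta=\frac{(N+2)(N+4)(N+6)}{6\,(3N^2+150N+1072)^2}\,\eps^2,
\ee
which behaves as $\eps^2/(54N)$ for large $N$.

We can now compare with ref.~\cite{yd23}. The relevant exponents found there numerically at $d=2.6$ are $2.00$, $1.326$ and $d-2$. Eq.~(\ref{tetra}) gives $2$, $1.325$ and $d-2$. The apparent failure of the $\eps$-expansion comes from writing the interaction as $(\phi^2)^4/N^3$, whose coefficient at the fixed point grows as $N\eps$. The parameter that controls the graphs is the coefficient $\lambda$ of $s^4\propto(\phi^2)^4/N^2$, which remains of order $\eps$.

After a rescaling of the field, the layer equation of ref.~\cite{yd23} reads
\be
(d-2)\big(V''-V'^2-xV'\big)+d\,V=0 .
\ee
This is the one-component Polchinski equation in the LPA, in dimension $2d/(4-d)=2d/\sigma$. The latter is the usual approximate effective dimension of a long-range model \cite{angelini}. We expand in Hermite polynomials, $e^{-V}=1+c\,{\rm He}_4(x)+{\cal O}(c^2)$. Second-order perturbation theory gives
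\be
\eps/d+36c+5184c^2+\dots=0,\qquad y_2=4-d+d\,(12c+864c^2+\dots).
\ee
The coefficient of $\eps^2$ in eq.~(\ref{tetra}) is then replaced by $-1/4$, whereas its true value is $-K/9\simeq-0.214$. The LPA is therefore not exact for this fixed point, even at $N=\infty$.

\section{$2<d<3$}\label{sec:general}

We turn to general $n$, and set $m=\lfloor n/2\rfloor$ and $a_n=n!/(m!)^3$. The pole of $G^n$ is $S_d\,\delta(x)/\eps$, so the quadratic part of $B$ is $S_d\,(\partial_1\cdot\partial_2)^nVV/(2\,n!)$. At leading order its $n$ lines form $m$ loops, together with a chain of one line if $n$ is odd. Eqs.~(\ref{count}) and (\ref{double}) give
\be
B^{(2)}=\frac{S_d}{2\,m!}\big(W^{(m)}\big)^2+{\cal O}(\theta^2)\qquad(n\ \text{even}),
\ee
\be
B^{(2)}=\frac{S_d}{m!}\,\theta s\big(W^{(m+1)}\big)^2+{\cal O}(\theta^3)\qquad(n\ \text{odd}).
\ee

For even $n$, eq.~(\ref{parity}) implies that all coefficients of $\beta_\lambda$ are polynomials in $1/N$. The coefficient of $\lambda^2$ tends to $a_n/2\neq0$. Solving $\beta_\lambda=0$ order by order in $\eps$ requires division only by this coefficient. Every term in the $\eps$-expansion of every $y_j$ is therefore a rational function of $N$, regular at $N=\infty$. Its limit is the corresponding term for the long-range $s^n$ model \cite{girault}. No collision occurs at any finite $N\eps$ for $\eps\to0$. At lowest order and for $N\to\infty$, we have $\lambda_*=2\eps/a_n$ and
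\be
y_j=d-j(d-2)-2\eps\binom jm\Big/\binom nm,\qquad N\eta=\frac{4\,(m!)^6}{(n!)^3}\,\eps^2 .
\ee

For odd $n$ the quadratic term vanishes at $\theta=0$, and we need the cubic term of the one-component theory. It arises from triangles whose sides carry $p,q,r\geq1$ propagators $D$, with $p+q+r=n$. These have no subdivergences. Since $d_n-2=1/m$, eq.~(\ref{chain}) gives the pole $S_d\,\pi^\mu f_pf_qf_r/(2\eps)$, where
\be
f_p=f(p/m)=\Gamma\Big(\frac{2m+1-2p}{2m}\Big)\Big/\Gamma\Big(\frac pm\Big).
\ee
The lines and the three vertices each supply a factor $1/(p!\,q!\,r!)$. As in the analogous short-range calculation \cite{odo}, we find
\be
\frac{\beta_\lambda}{\lambda}=-\eps+a_n\theta\lambda-b_n\lambda^2+\dots,\qquad
b_n=\frac{n!\,\Gamma(d_n/2)}{12}\sum_{p+q+r=n}\frac{f_pf_qf_r}{(p!\,q!\,r!)^2}.
\label{odd}\ee
By section \ref{sec:flow} and eq.~(\ref{parity}), all omitted terms have even total degree, at least four, in $(\lambda,\theta)$. We show at the end of this section that $b_n>0$ for every odd $n$.

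With $\lambda=\sqrt\eps\,h$ and $\theta=\sqrt\eps\,z$, the fixed-point condition becomes
\be
b_nh^2-a_nzh+1={\cal O}(\eps),
\ee
where the right-hand side is a power series in $\eps$ with coefficients polynomial in $h$ and $z$. At leading order, the two roots collide at
\be
N_c=\frac{a_n^2}{2b_n\,\eps}.
\label{nc}\ee
For $n=3$ we have $a_3=6$ and $b_3=\pi^2/4$, and we recover $N_c=36/[\pi^2(3-d)]$ \cite{pisarski}. For $n=5$ we have $a_5=15$ and
\be
b_5=\tfrac{15}{32}\sqrt{2\pi}\,\Gamma(\tfrac14)^2-\tfrac53\sqrt{2/\pi}\,\Gamma(\tfrac34)^2,\qquad
N_c\simeq\frac{2.09}{5/2-d}.
\ee
After matching normalizations, the two terms agree in magnitude with those in eq.~(20) of ref.~\cite{dc}, although the numerator quoted there is $2.035$.

For $N>N_c$ the roots are complex and simple. Each extends uniquely to a power series in $\eps$, with coefficients analytic in $z$ for $|z|<2\sqrt{b_n}/a_n$. We may therefore take $z\to0$, that is $N\to\infty$, at every order. The limit is the fixed point of the one-component theory, with
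\be
\lambda_*^2=-\eps/b_n+{\cal O}(\eps^2).
\ee
This series is real, and at $\theta=0$ the exponents depend only on $\lambda^2$. The coupling is thus purely imaginary, while the exponents are real. These are the long-range $is^n$ theories of Yang--Lee type \cite{yanglee}. In particular, the complex tricritical points have
\be
y_1=2,\qquad y_2=d-2,\qquad N\eta=-\frac{4(3-d)}{3\pi^2}+{\cal O}\big((3-d)^2\big)
\ee
for $N\to\infty$. In this case eq.~(\ref{exact}) determines both relevant exponents of the potential exactly.

It remains to prove that $b_n>0$. For $m=1$ the only term in eq.~(\ref{odd}) is positive, so let $m\geq2$. We have $f_p>0$ for $p\leq m$ and $f_p<0$ for $m<p\leq n-2$. A term is therefore negative exactly when one index exceeds $m$. Take this index to be $r=m+j$, and put
\be
w=p+q=m+1-j\geq2,\qquad\xi=\frac{2j-1}{2m}<1 .
\ee
To this term we assign the two positive terms $(p+j,\,q+j-1,\,w)$ and $(p+j-1,\,q+j,\,w)$. Each assignment is one-to-one. Let $P^2$ be the geometric mean of the two positive terms, divided by the modulus of the negative one. The arithmetic mean is at least as large, and the large index has three possible positions. It is thus sufficient to show that $P^2>3$.

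There are three contributions to $P$. Using $(p+i)(q+i)\leq(w+2i)^2/4$, the factorials contribute at least
\be
2^{2j-1}\prod_{i=1}^j\frac{w+2i-1}{w+2i}\geq2\cdot3^{j-1}\,\frac{w+1}{w+2}.
\ee
Next, the concavity of $\psi$ gives $(\ln f)'\geq-2\psi(\mu/2)>-2\psi(2/3)$ on $(0,\mu)$. Raising the first two indices increases their arguments by $2\xi$ in total, and so contributes at least $e^{-2\psi(2/3)\xi}$. Finally, the logarithmic convexity of $\Gamma$ gives
\be
\frac{f_w}{|f_r|}=\frac{\Gamma(1+\xi)\,\Gamma(\mu+\xi)}{\Gamma(1-\xi)\,\Gamma(\mu-\xi)}
\geq\frac{\Gamma(1+\xi)^2}{\Gamma(1-\xi)^2}\geq(1-\xi)^2e^{-2\gamma\xi},
\ee
with $\gamma$ the Euler constant. Since $-2\psi(2/3)-\gamma\simeq2.06>2$, we conclude that
\be
P\geq2\cdot3^{j-1}\,\frac{w+1}{w+2}\,(1-\xi)\,e^{2\xi}.
\ee
For $j\geq2$ we have $1-\xi\geq3/(2j+2)$, so that $P\geq3^{j+1}/(4j+4)\geq9/4$. For $j=1$ we have $\xi=1/(2w)\leq1/4$ and $(1-\xi)e^{2\xi}\geq1+\xi-2\xi^3\geq1+7\xi/8$. Then
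\be
P\geq\frac{(1+2\xi)(8+7\xi)}{4(1+4\xi)}>\frac74,
\ee
because $1-5\xi+14\xi^2>0$. In both cases $P^2>3$, as required.

\section{Conclusions}

We set out to find what becomes of the multicritical points of the $O(N)$ theory for $N\to\infty$ at $d\neq d_n$. They survive as interacting theories of the single field $s\propto(\rho-\kappa)/\sqrt N$, with propagator $G(x)^2$. They are of long-range Ising type for even $n$, and of long-range Yang--Lee type for odd $n$. The standard limit misses them because it treats $s$ classically. The identification yields the exact exponents (\ref{exact}), the relations (\ref{eta}) and (\ref{tensor}) at order $1/N$, and the collision lines (\ref{nc}).

A scaling argument relates these theories to the solutions of ref.~\cite{kt}. As $s$ has dimension exactly $d-2$, its critical effective potential is proportional to $|s|^{d/(d-2)}$ for even $n$. For odd $n$ one expects the same power with a Yang--Lee branch cut. These are the nonanalytic forms found in ref.~\cite{kt}. The argument gives $\rho-\kappa\sim N^{d/4}(\partial V/\partial\rho)^{(d-2)/2}$, which is smaller than the WF term by a factor $N^{-(4-d)/4}$. This would explain why the potential approaches the WF one outside the layer of ref.~\cite{yd23}.

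Our results for the fixed points hold to all orders in $\eps$, while the nonperturbative bound (\ref{bound}) requires an infrared cutoff. We have not proved that the limits $k\to0$ and $N\to\infty$ commute beyond perturbation theory. Nor have we addressed the cusped fixed points of refs.~\cite{yd18,fleming}, or the behaviour of the potential at large fields.

If the identification persists at finite $\eps$, it has a further consequence. The long-range Ising model is expected to cross over to the short-range one when the dimension of $s$ reaches that of the Ising spin, and $R$ should vanish there \cite{paulos,sak}. For us this happens at $d-2=\eta_{\rm Ising}(d)$, near $d=2.2$ \cite{cappelli}. Eq.~(\ref{eta}) then gives the WF value of $\eta$. We conjecture that at this dimension the large-$N$ tetracritical point merges with the product of the WF fixed point and a decoupled short-range Ising model.

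\end{document}
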